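\documentclass[a4paper,12pt]{article}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\aver}[1]{\left\langle #1 \right\rangle}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Riemann problem for dense soliton gases:\\ exponential accuracy of the kinetic theory\\ at finite soliton number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
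\maketitle

\begin{abstract}
We prove that the spectral kinetic theory describes the collision of two dense soliton gases for the Korteweg--de Vries (KdV) and focusing nonlinear Schr\"odinger (fNLS) equations. The gases are synthesised from $n$-soliton solutions whose positional phases are correlated by an explicit linear rule. For this ensemble the mean conserved densities and fluxes equal those of the kinetic Riemann solution with one spectral component per soliton, up to an error exponentially small in $n$. The estimate is pointwise in space and time away from the discontinuities, needs no spatial averaging, and holds at any fixed distance below the condensate density. If the eigenvalues form $M$ clusters of radius $\varepsilon$ and separation $d$, the $M$-component polychromatic solution gives the plateau values with error $O(\varepsilon^2/d^2)$. The exponent $2$ is sharp. The agreement found numerically by Congy, Carr, Roberti and El thus becomes, for the new ensemble, a quantitative theorem valid for every $M$.
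\end{abstract}

\section{Introduction and problem description}

A soliton gas (SG) is a large random ensemble of solitons of an integrable wave equation. Its macroscopic state is the density of states (DOS) $f(z;x,t)$, where $z$ is the spectral parameter of a soliton. The DOS is expected to obey the kinetic equation
\begin{equation}\label{kin}
f_t+(fs)_x=0,\qquad s(z)=s_0(z)+\int G(z,z')\,[s(z)-s(z')]\,f(z')\,\rmd z',
\end{equation}
with $s_0$ the free soliton velocity and $G$ the two-soliton position shift. Zakharov \cite{Z} obtained the rarefied form of \eqref{kin}. The dense form was derived formally in \cite{El} for the KdV equation and in \cite{EK,ET} for the fNLS equation.

For a \emph{polychromatic} DOS, that is, a sum of $M$ delta functions, equation \eqref{kin} becomes a linearly degenerate system of $M$ conservation laws \cite{EKPZ}. Its Riemann problem is solved by plateaus separated by contact discontinuities, and was compared with simulations of rarefied gases in \cite{CDE,CER}. Congy, Carr, Roberti and El \cite{CCRE} extended the comparison to dense KdV and fNLS gases with $M=2,3$. They used $n$-soliton solutions with independent phases and with eigenvalues sampled from diluted condensates on bands of half-width $\varepsilon=10^{-2}$. After ensemble and spatial averaging they found relative errors of order $10^{-2}$, which they attributed to the band width.

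Rigorous work has approached \eqref{kin} from several sides. Riemann--Hilbert methods treat gases whose norming constants are interpolated by a regular function \cite{GGJMM,GGMN}. Averages of finite-gap solutions in the thermodynamic limit, and the approximation of these solutions by multisolitons, are studied in \cite{TW,JT}. For the KdV equation, Doyon \cite{D} defined soliton positions that determine the weak limits of conserved densities, and gave a non-rigorous derivation of \eqref{kin} from them. Exact continuity equations for individual solitons appear in \cite{BCSR}. For the Toda lattice, effective velocities and a hydrodynamic limit have been established \cite{A,AN}. To our knowledge, no earlier result bounds the difference between the kinetic prediction and the pointwise ensemble averages of colliding dense KdV or fNLS gases.

\medskip
Here we obtain such a bound, and it is much stronger than a hydrodynamic limit would give. We distribute the positional phases uniformly on a particular parallelepiped rather than on a rectangular box, and prove the following for both equations.
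\begin{itemize}
\item The reduction of \eqref{kin} with \emph{one component per soliton} gives the pointwise mean conserved densities and fluxes with error $e^{-cn}$. The one-point distribution of $u$ or $|\psi|^2$ is constant on each plateau to the same accuracy (Theorem \ref{thm1}).
\item The $M$-component reduction used in \cite{CCRE} has a unique admissible Riemann solution for narrow bands, and its error is of \emph{second} order in the band width (Theorem \ref{thm2}).
\end{itemize}

Several ideas are borrowed. The matrix that defines our parallelepiped is an analogue of the Gaudin matrix of the Bethe ansatz. Our formula for the averages parallels the exact finite-volume formula for quantum currents of Borsi, Pozsgay and Pristy\'ak \cite{BPP}. The averaging imitates integration over the phase torus of a finite-gap solution \cite{FFM}. Estimating a tau function by its dominant terms goes back to Lax and Levermore \cite{LL}. Re-expanding the KdV tau function about a reference configuration, in order to remove distant solitons, is central to \cite{D}. Green potentials were applied to SGs in \cite{KT}.

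\medskip
Sec.~\ref{sec:ingr} collects the kinetic and microscopic formulae. Sec.~\ref{sec:riem} solves the Riemann problem for any number of components, and Sec.~\ref{sec:syn} defines the ensemble. The main theorems are stated and proved in Sec.~\ref{sec:main}, and their scope is discussed in Sec.~\ref{sec:concl}. Three technical lemmas are proved in the Appendices.

\section{KdV and fNLS SGs: kinetic and microscopic ingredients}\label{sec:ingr}

We treat the equations
\[
u_t+6uu_x+u_{xxx}=0,\qquad \ii\psi_t+\psi_{xx}+2|\psi|^2\psi=0
\]
together, writing $\rho=u$ or $\rho=|\psi|^2$. A soliton has spectral parameter $z=\xi+\ii\eta\in\mathbb C^+$. For KdV, $\xi=0$ and $s_0=4\eta^2$. For fNLS, $s_0=-4\xi$. In both cases $G(z,z')=g(z,z')/\im z$, where
\[
g(z,z')=\ln\left|\frac{z-\overline{z'}}{z-z'}\right|
\]
is the Green function of the upper half-plane. For distinct points $z_i$, the letter $g$ also denotes the symmetric matrix with $g_{ij}=g(z_i,z_j)$ for $i\ne j$ and $g_{ii}=0$. Products and quotients of vectors are componentwise, and a dot denotes the scalar product.

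\subsection{Polychromatic reductions}

For $N$ components with parameters $z_i$ and densities $w_i\ge0$, the reduction of \eqref{kin} can be written as
\begin{equation}\label{red}
\partial_tw+\partial_x(ws)=0,\qquad v=\eta-gw,\qquad vs=\eta s_0-g(ws).
\end{equation}
The density constraint of the kinetic theory is $v>0$. The predicted values of $\aver\rho$ and $\aver{\rho^2}$ are (see \cite{CCRE})
\begin{equation}\label{mom}
\M_1=4\sum_i\eta_iw_i,\qquad
\M_2=\begin{cases}\frac{16}{3}\sum_i\eta_i^3w_i&\text{(KdV)},\\[1mm]
-\sum_i\big(\frac{32}{3}\im z_i^3+4s_i\im z_i^2\big)w_i&\text{(fNLS)}.\end{cases}
\end{equation}

\subsection{Tau functions}

An $n$-soliton solution has distinct eigenvalues $z_j$ and positional phases $x_j^0$. For fNLS it also has angular phases $\phi_j^0$. Put
\[
y_j=\eta_j(x-s_{0j}t-x_j^0),\qquad \phi_j=\phi_j^0-2\xi_jx-4(\xi_j^2-\eta_j^2)t.
\]
Let $\beta=2$ for KdV and $\beta=4$ for fNLS, and define the weights
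\begin{equation}\label{W}
W_\nu=\exp\big[\beta\big(\nu\cdot y-\tfrac12\nu\cdot g\nu\big)\big],\qquad \nu\in\{\pm\tfrac12\}^n.
\end{equation}
The classical $n$-soliton formulae \cite{H,ZS,FT} read $\rho=L_{xx}$ with $L=(4/\beta)\ln\tau$, where
\begin{align}
\tau&=\sum_\nu W_\nu &&\text{(KdV)},\label{taukdv}\\
\tau&=\prod_j2\eta_j\prod_{j<l}e^{g_{jl}}\;\det\Big[\big(E_j\bar E_l+(E_j\bar E_l)^{-1}\big)\frac{\ii}{z_j-\bar z_l}\Big]_{j,l} &&\text{(fNLS)},\label{taunls}
\end{align}
and $E_j=e^{y_j+\ii\phi_j/2}$. We have multiplied the usual tau functions by exponentials of affine functions of $y$, which does not change $\rho$. For KdV the angles $\phi_j$ are dummy variables.

Each flow $t'$ of the hierarchy translates $y$ and $\phi$. We call $\omega=\partial y/\partial t'$ its frequency vector, so that $\omega=\eta$ for $x$ and $\omega=-\eta s_0$ for $t$. The functions $L_{xt'}$ are the conserved densities of the hierarchy, and $-L_{tt'}$ are their fluxes.

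For KdV, one integration of the equation gives
\begin{equation}\label{idkdv}
3\rho^2+\rho_{xx}=-L_{xt}.
\end{equation}
For fNLS, the mass and momentum laws give $L_{tt}=4|\psi_x|^2-2\rho^2-\rho_{xx}$. The flow $\psi_{t_3}+\psi_{xxx}+6|\psi|^2\psi_x=0$ has $\omega=4\im z^3$, and its mass law gives $L_{xt_3}=3|\psi_x|^2-3\rho^2-\rho_{xx}$. Hence
\begin{equation}\label{idnls}
6\rho^2+\rho_{xx}=3L_{tt}-4L_{xt_3}.
\end{equation}
The integration constants vanish because second derivatives of $L$ decay as $|x|\to\infty$.

The next lemma, proved in Appendix \ref{appA}, contains everything else that we need to know about the two equations.

\begin{lemma}\label{lem:tau}
\begin{itemize}
\item[(a)] There are unit vectors $\mathbf f_\nu$ in a Hilbert space, independent of $y$ and $\phi$, such that $\tau=\big\|\sum_\nu e^{\ii\nu\cdot\phi}W_\nu^{1/2}\mathbf f_\nu\big\|^2>0$.
\item[(b)] Let $\tau_j^\pm$ be the same expression with the sum restricted to $\nu_j=\pm\frac12$. Then
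\[
\tau_j^\pm=e^{\pm\beta y_j/2}\,\tau^{(j)}\big((y_i\mp\tfrac12g_{ij})_{i\ne j}\big),
\]
where $\tau^{(j)}$ is the tau function of the other $n-1$ solitons, with their angles shifted by constants.
\item[(c)] If the $z_j$ lie in a fixed compact set, then $|\partial_x^l\rho|\le C_ln^{l+2}$ for every $l\geq0$.
\end{itemize}
\end{lemma}

\section{Riemann problem for any number of components}\label{sec:riem}

Consider \eqref{red} with $w(x,0)=w^\pm$ for $\pm x>0$, where $v^\pm=\eta-gw^\pm>0$. By an \emph{admissible solution} we mean a piecewise constant function of $x/t$ with finitely many jumps, which has these end states, has $v>0$, and satisfies the Rankine--Hugoniot conditions at each jump.

In \cite{CCRE} these conditions were solved numerically for three components. They can be reduced to linear algebra by means of the Riemann invariants $w_i/v_i$ \cite{EKPZ}, as is done in generalised hydrodynamics \cite{CDY,BCDF,HD}. We give the version that we need.

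Put $\chi_i^\pm=w_i^\pm/v_i^\pm$. For $J\subset\{1,\dots,N\}$ let $\chi^J$ be the diagonal matrix with entries $\chi_i^+$ for $i\in J$ and $\chi_i^-$ for $i\notin J$. Define
\begin{equation}\label{plateau}
R_J=(1+g\chi^J)^{-1},\qquad v^J=R_J\eta,\qquad w^J=\chi^Jv^J,\qquad s^J=\frac{R_J(\eta s_0)}{v^J}.
\end{equation}

\begin{proposition}\label{prop:riem}
Suppose that $R_J$ exists and $v^J>0$ for every $J$. Then there is exactly one admissible solution, obtained as follows. Start from $J=\emptyset$. Choose $i\notin J$ with the smallest $s_i^J$, set $c_i=s_i^J$, add $i$ to $J$, and repeat. The solution at $(x,t)$ is $(w^J,s^J)$ with $J=\{i:c_it<x\}$.

The functions $H=v(x-st)$ and $q=w(x-st)$ are continuous, $H_i$ vanishes at $x=c_it$, and
\begin{equation}\label{Hq}
H+gq=\eta(x-s_0t).
\end{equation}
\end{proposition}

\begin{proof}
Take an admissible solution. The Rankine--Hugoniot conditions say precisely that $q$ is continuous. Equation \eqref{Hq} follows from \eqref{red}, so $H$ is continuous too. Since $\partial_xH_i=v_i>0$, the function $H_i$ vanishes on exactly one ray $x=c_it$. Off this ray, $w_i/v_i=q_i/H_i$ is continuous and piecewise constant. It therefore equals $\chi_i^-$ to the left of the ray and $\chi_i^+$ to the right. Substituting $w=\chi^Jv$ in \eqref{red} gives \eqref{plateau}. As $x$ increases, $J$ changes when some $H_i$ with $i\notin J$ reaches zero, which is the stated rule. This proves uniqueness.

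Conversely, put $H^J=R_J[\eta(x-s_0t)]=v^J(x-s^Jt)$, and let $i$ be the index chosen by the rule. On the ray $x=c_it$ we have $H_i^J=0$, hence $\chi^JH^J=\chi^{J\cup\{i\}}H^J$, hence $H^{J\cup\{i\}}=H^J$. Thus $H$ and $q$ match on this ray. By the choice of $i$, all $H_j$ with $j\notin J$ are nonpositive there, so the next speed is at least $c_i$. The rule therefore produces an admissible solution.
\end{proof}

\section{Synthesis of dense SGs with correlated phases}\label{sec:syn}

Split the $n$ solitons into a left set $I^-$ and a right set $I^+$, and assign to soliton $i$ a density $k_i>0$. For example, $k_i=1/\ell$ describes gases that occupy $[-\ell,0]$ and $[0,\ell]$. We regard each soliton as a component of \eqref{red}, with Riemann data
\begin{equation}\label{data}
w_i^\pm=k_i\quad(i\in I^\pm),\qquad w_i^\pm=0\quad(i\in I^\mp).
\end{equation}
Fix a compact convex set $\Lambda\subset\mathbb C^+$ and constants $\alpha>0$, $K\ge1$, $0<\gamma<1$. We assume that, for all $i$:
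\begin{itemize}
\item[(A1)] $z_i\in\Lambda$, \quad $K^{-1}\le nk_i\le K$, \quad and \quad $\sum_je^{\alpha g_{ij}}\le Kn$;
\item[(A2)] $v_i^\pm\ge\gamma\eta_i$.
\end{itemize}
Unless stated otherwise, the positive constants $c$, $C$, $n_0$ depend only on $\Lambda,\alpha,K,\gamma$.

The last condition in (A1) excludes strong clustering of eigenvalues. It holds with $\alpha<1/b$ if $|z_i-z_j|\ge c(|i-j|/n)^b$. This covers the quantiles of a box distribution ($b=1$) and of the condensate distributions used in \cite{CCRE} ($b=2$). It also holds for square grids filling a two-dimensional region.

Assumption (A2) is the density constraint with an arbitrarily small margin. For a condensate diluted by a factor smaller than $1-\gamma$ it holds for large $n$. Indeed, the Green potential of a condensate is at most $\im z$ by the maximum principle, and (A1) makes the discrete potentials converge uniformly.

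Put $r_i=v_i^\pm/k_i=1/\chi_i^\pm$ for $i\in I^\pm$, so that $cn\le r_i\le Cn$, and define
\[
B=\diag(r)+g.
\]

\medskip
\noindent\textbf{The ensemble.} Let $\vartheta_i$ be independent, uniform on $[0,1]$ for $i\in I^+$ and on $[-1,0]$ for $i\in I^-$. Set
\begin{equation}\label{rule}
x_i^0=\frac{(B\vartheta)_i}{\eta_i}=\frac{r_i}{\eta_i}\,\vartheta_i+\sum_{j\ne i}G(z_i,z_j)\,\vartheta_j .
\end{equation}
The angles $\phi_i^0$ are uniform on $[0,2\pi)$ and independent of each other and of $\vartheta$. Angular brackets denote the expectation over all these variables.

\medskip
The first term of \eqref{rule} alone would give independent phases, of the kind used in \cite{CCRE} and, with intervals depending on the soliton, in \cite{CE}. The second term is the new ingredient. When $\vartheta_j$ runs through its interval, soliton $j$ passes the observation point and shifts all the others by its scattering shifts. The second term cancels exactly these shifts. Opposite faces of the parallelepiped then carry almost the same local field, as if it were a torus.

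The following lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{lem:max}
Let $\lambda=\max_{i,j}g_{ij}+\ln n$, so that $\lambda\le C\ln n$ by (A1). For $n\ge n_0$:
\begin{itemize}
\item[(a)] $g\ge-\lambda$ as a quadratic form, and consequently $1\le B\le Cn$;
\item[(b)] every $R_J$ exists, and $\|R_Jf\|_\infty\le3\|f\|_\infty$ for all $f\in\mathbb R^n$;
\item[(c)] $v_i^J\ge e^{-2/\gamma}\eta_i$ for all $J$ and $i$.
\end{itemize}
\end{lemma}

In particular, Proposition \ref{prop:riem} applies to the data \eqref{data}.

\section{Ensemble averages and comparison with the kinetic theory}\label{sec:main}

For $0<\delta\le\frac12$ we write $\E$ for any bound of the form
\begin{equation}\label{err}
\E=Cn^C\exp\Big(-\frac{c\,n\,\delta^2}{\ln^2\delta}\Big).
\end{equation}
This form is preserved when we multiply by a power of $n$, take a root, or replace $\delta$ by $c\delta$. For fixed $\delta$ the bound is exponentially small. For $\delta=n^{-1/2}\ln^2n$ it is still smaller than every power of $1/n$.

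\subsection{One component per soliton}

Let $(w,s)$, $c_i$ and $q_i$ refer to the $n$-component solution with data \eqref{data}, and put
\[
\mathcal D_\delta=\big\{(x,t):\ t\ge0,\quad |x-c_it|\ge\delta n\ \text{ and }\ |q_i(x,t)|\le1-\delta\ \text{ for all }i\big\}.
\]
The condition on $x-c_it$ removes neighbourhoods of the contact discontinuities. The condition on $q_i$ keeps the point away from the influence of the outer edges of the finite gas.

\begin{theorem}\label{thm1}
Assume (A1), (A2) and $n\ge n_0$. For both the KdV and the fNLS equation, the ensemble \eqref{rule} has the following properties.
\begin{itemize}
\item[(i)] At every point of $\mathcal D_\delta$,
\[
|\aver\rho-\M_1|\le\E,\qquad |\aver{\rho^2}-\M_2|\le\E .
\]
For every flow $t'$ of the hierarchy, with frequency vector $\omega$,
\begin{equation}\label{allflows}
\big|\aver{L_{xt'}}-4\,\omega\cdot w\big|+\big|\aver{L_{tt'}}+4\,\omega\cdot(ws)\big|\le\E\,\|\omega\|_\infty .
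\end{equation}
\item[(ii)] If $(x_1,t)$ and $(x_2,t)$ lie in $\mathcal D_\delta$, possibly on different plateaus, then
\[
\Big|\int_{x_1}^{x_2}\big(\aver\rho-\M_1\big)\,\rmd x\Big|\le\E .
\]
\item[(iii)] If $F$ is $1$-Lipschitz, the values of $\aver{F(\rho)}$ at two points of $\mathcal D_\delta$ on the same plateau differ by at most $\E$.
\end{itemize}
\end{theorem}

Part (i) verifies the plateau values. Part (ii) verifies the positions of the discontinuities in the equal-area sense. At $t=0$ and for $k_i=1/\ell$, the theorem shows that each gas is uniform on $\delta n\le|x|\le(1-\delta)\ell$, whatever the shape of its spectral distribution. The synthesis of \cite{CCRE} relied on diluted condensates to achieve this.

\subsection{Averaging over the parallelepiped}

Let $\theta$ be uniform on $[-\frac12,\frac12]^n$, let $\mathbb E_\phi$ be the average over the angles, and define the smooth functions
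\[
\Phi(y)=\beta^{-1}\,\mathbb E_\phi\ln\tau(y,\phi),\qquad \overline\Phi(\bar y)=\aver{\Phi(\bar y+B\theta)}.
\]
We parametrise the centre $\bar y$ by a vector $h\in\mathbb R^n$:
\begin{equation}\label{param}
m_i=\max\big(-\tfrac12,\min(\tfrac12,h_i/r_i)\big),\qquad \bar y=h+gm .
\end{equation}
The quantity $h_j+r_j\theta_j$ measures the signed distance from soliton $j$ to the observation point. When it is large, the soliton can be removed. This is the content of the next lemma, proved in Appendix \ref{appC}.

\begin{lemma}\label{lem:loc}
Let $y=\bar y+B\theta+y'$, with $\bar y$ as in \eqref{param} and $y'$ deterministic, $\|y'\|_\infty\le1$. Up to two of the $\theta_i$ may be frozen at values in $[-\frac12,\frac12]$. Suppose that $\sigma(h_j+r_j\theta_j)\ge\delta n$ almost surely, for some $j$ and some sign $\sigma$. Then
\[
\aver{\,|\ln\tau-\ln\tau_j^\sigma|\,}\le\E .
\]
\end{lemma}

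\begin{proposition}\label{prop:core}
Suppose that $\big||h_i|-r_i/2\big|\ge\delta n$ for all $i$, and let $S=\{i:|h_i|<r_i/2\}$. Let $X$ be the inverse of the principal block $B_{SS}$, extended by zeros to an $n\times n$ matrix. Then
\[
\nabla\overline\Phi(\bar y)=m+O(\E),\qquad \nabla^2\overline\Phi(\bar y)=X+O(\E).
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:loc} applies in two situations. If $j\notin S$, it applies with $\sigma=\sgn h_j$ for all values of $\theta_j$. If $j\in S$, it applies on the face $\theta_j=\sigma/2$.

In both situations, with the frozen variables allowed by the lemma,
\begin{equation}\label{grad}
\aver{|\partial_j\Phi-\sigma/2|}\le\E .
\end{equation}
To see this, note from Lemma \ref{lem:tau}(a) that $\ln\tau$ is subharmonic in $\beta y_j/2+\ii\phi_j$ and periodic in $\phi_j$. Hence $\Phi$ is convex in $y_j$. By Lemma \ref{lem:tau}(b), the function $Q=\Phi-\beta^{-1}\mathbb E_\phi\ln\tau_j^\sigma$ is also convex in $y_j$, with $\partial_jQ=\partial_j\Phi-\sigma/2$. Thus $|\partial_jQ(y)|\le|Q(y+\be_j)|+|Q(y)|+|Q(y-\be_j)|$, where $\be_j$ is the coordinate vector. Lemma \ref{lem:loc} now gives \eqref{grad}.

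Let $\Delta_j$ denote the value at $\theta_j=\frac12$ minus the value at $\theta_j=-\frac12$. For every continuous function $P$,
\begin{equation}\label{ftc}
(B\be_j\cdot\nabla_{\bar y})\aver{P(\bar y+B\theta)}=\aver{\Delta_jP}.
\end{equation}
Let $j\in S$, and let $y^\circ$ be the value of $y=\bar y+B\theta$ at $\theta_j=0$. On the faces $\theta_j=\pm\frac12$ we have $y_j=y_j^\circ\pm r_j/2$ and $y_i=y_i^\circ\pm g_{ij}/2$ for $i\neq j$. By Lemma \ref{lem:tau}(b),
\begin{equation}\label{faces}
\tau_j^\pm\big|_{\theta_j=\pm1/2}=e^{\beta(r_j/4\pm y_j^\circ/2)}\,\tau^{(j)}\big((y_i^\circ)_{i\ne j}\big).
\end{equation}
The last factor is the same on both faces, apart from shifts of the angles, which $\mathbb E_\phi$ removes. Therefore
\begin{equation}\label{jump}
\Delta_j\Phi=y_j^\circ+\text{error}=\bar y_j+\sum_{l\ne j}g_{jl}\theta_l+\text{error}.
\end{equation}
The mean absolute error is at most $\E$, also when one further $\theta_l$ is frozen.

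\emph{The gradient.} For $j\notin S$, \eqref{grad} gives $\partial_j\overline\Phi=m_j+O(\E)$. For $j\in S$, \eqref{ftc} and \eqref{jump} give $(B\nabla\overline\Phi)_j=\bar y_j+O(\E)=(Bm)_j+O(\E)$. Since $B_{SS}\ge1$ and $B\le Cn$, the first claim follows.

\emph{The Hessian.} Write $Y=\nabla^2\overline\Phi(\bar y)$. For $j\notin S$ and any $l$, \eqref{ftc} and \eqref{grad} give $(BY)_{lj}=\aver{\Delta_l\partial_j\Phi}=O(\E)$. Hence $Y\be_j=O(\E)$.

For $j\in S$ and $l\ne j$, formulae \eqref{grad}, \eqref{ftc} and \eqref{jump} give
\[
(YB)_{jj}=\aver{\Delta_j\partial_j\Phi}=1+O(\E),\qquad (BYB)_{lj}=\aver{\Delta_l\Delta_j\Phi}=B_{lj}+O(\E).
\]
So the vector $\mathbf a=YB\be_j-\be_j$ has $\mathbf a_j=O(\E)$ and $(B\mathbf a)_l=O(\E)$ for all $l\ne j$. Then $|\mathbf a|^2\le\mathbf a\cdot B\mathbf a\le\E|\mathbf a|$, that is, $\mathbf a=O(\E)$.

We have shown that $Y-X$ is $O(\E)$ on the vectors $B\be_j$ ($j\in S$) and $\be_j$ ($j\notin S$). These are the columns of a block triangular matrix whose inverse has norm at most $Cn$. Hence $Y-X=O(\E)$.
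\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $(x,t)\in\mathcal D_\delta$ lie on the plateau $J$, and put $H=v^J(x-s^Jt)$, $q=\chi^JH$. By Proposition \ref{prop:riem} and Lemma \ref{lem:max}(c),
\begin{equation}\label{margin}
H_i\ge c\delta n\ \ (i\in J),\qquad H_i\le-c\delta n\ \ (i\notin J),\qquad \|q\|_\infty\le1-\delta .
\end{equation}
This is the only property of the point that we use.

Put $m_i^0=\mp\frac12$ for $i\in I^\pm$. Then $\theta=-\vartheta-m^0$ is uniform on $[-\frac12,\frac12]^n$, and \eqref{rule} becomes
\[
y=\bar y+B\theta,\qquad \bar y=\eta(x-s_0t)+Bm^0 .
\]
The angles are uniform at every $(x,t)$, so $\aver L=4\overline\Phi(\bar y)$.

Take $h=H+rm^0$. By \eqref{margin}, the hypothesis of Proposition \ref{prop:core} holds with $c\delta$ in place of $\delta$, and
\[
S=(I^+\cap J)\cup(I^-\setminus J),\qquad m=m^0+q .
\]
Equation \eqref{Hq} shows that $h+gm=\bar y$, as required. The diagonal entries of $\chi^J$ are $1/r_i$ on $S$ and zero elsewhere, so
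\begin{equation}\label{X}
X=\chi^JR_J,\qquad X\eta=w^J,\qquad X(\eta s_0)=w^Js^J .
\end{equation}
The Hessian formula now gives \eqref{allflows} and, for $t'=x$, the estimate of $\aver\rho$. The gradient formula gives
\begin{equation}\label{Lx}
\aver{L_x}=4\eta\cdot(m^0+q)+O(\E).
\end{equation}
This proves (ii), because $q$ is continuous and $\partial_x(4\eta\cdot q)=\M_1$.

For the remaining statements we use the elementary inequality
\begin{equation}\label{interp}
|f''(0)|\le b^{-2}\big(|f(b)|+2|f(0)|+|f(-b)|\big)+b^2\sup|f''''| ,
\end{equation}
with $b=\min(c,\E^{1/4})$. By Lemma \ref{lem:tau}(c) we may assume $\delta n\ge1$. Then \eqref{margin} persists, with $\delta/2$ in place of $\delta$, when $x$ is moved by at most $b$. Applying \eqref{interp} to $\aver\rho-\M_1$ and using Lemma \ref{lem:tau}(c), we get $\aver{\rho_{xx}}=O(\E)$. Now average \eqref{idkdv} and \eqref{idnls} and use \eqref{allflows}. Up to $O(\E)$ this gives $3\aver{\rho^2}=16\sum\eta_i^3w_i$ for KdV and $6\aver{\rho^2}=-\sum(24s_i\im z_i^2+64\im z_i^3)w_i$ for fNLS. These are the values \eqref{mom}, so (i) is proved.

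For (iii), let $\rho_j^\sigma=(4/\beta)\partial_x^2\ln\tau_j^\sigma$. This is an $(n-1)$-soliton field that does not depend on $y_j$. Applying \eqref{interp} to $\ln\tau-\ln\tau_j^\sigma$ shows that $\langle|\rho-\rho_j^\sigma|\rangle\le\E$ under the hypothesis of Lemma \ref{lem:loc}.

Two points on the same plateau correspond to vectors $h$ with the same set $S$ and the same signs off $S$. Pass from one to the other by changing one coordinate at a time. A change of $h_j$ with $j\notin S$ changes only $\bar y_j$, so it changes $\aver{F(\rho)}$ by $O(\E)$. A change of $h_j$ with $j\in S$ moves $\bar y$ by a multiple of $B\be_j$ with coefficient in $[-1,1]$. By \eqref{ftc}, the derivative in this direction is $\aver{\Delta_jF(\rho)}$. It is $O(\E)$, because by \eqref{faces} the fields $\rho_j^\pm$ on the two faces have the same law. Summing over $j$ proves (iii).
\end{proof}

\begin{remark}
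The role of the correlations is visible for two KdV solitons. Let $y$ be uniform on the rectangle $|y_i|\le r_i/2$, with $r_1,r_2$ large and comparable. Direct integration shows that the mean Hessian of $\Phi$ has diagonal entries $1/r_i$ and off-diagonal entries $-g_{12}/(r_1r_2)$, up to exponentially small terms. This matrix is $(1-g_{12}^2/(r_1r_2))B^{-1}$, so independent phases leave an algebraic error.
\end{remark}

\subsection{Collision of polychromatic SGs}

We now compare the ensemble with the $M$-component solution, whose quantities carry a hat. Take distinct centres $\hat z_1,\dots,\hat z_M$ and densities $\hat w_a^\pm\ge0$ with $\hat w_a^++\hat w_a^->0$. A component may be present on both sides. Suppose that $I^\pm$ is the disjoint union of clusters $I_a^\pm$, where $I_a^\pm$ is empty exactly when $\hat w_a^\pm=0$, and that each nonempty cluster satisfies
\begin{equation}\label{cluster}
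k_i=\frac{\hat w_a^\pm}{|I_a^\pm|},\quad |z_i-\hat z_a|\le\varepsilon\quad(i\in I_a^\pm),\qquad \frac1{|I_a^\pm|}\sum_{i\in I_a^\pm}z_i=\hat z_a .
\end{equation}
Put
\[
d=\min\Big(1,\min_{a\ne b}|\hat z_a-\hat z_b|\Big),\qquad \mu=\varepsilon/d,\qquad \ell=1/\max_ik_i .
\]

\begin{theorem}\label{thm2}
There are $\mu_0,C_0>0$, depending only on $\Lambda$ and $\gamma$, with the following property. Assume (A1), (A2), \eqref{cluster}, $\mu\le\mu_0$ and $n\ge n_0$. Then the $M$-component Riemann problem has exactly one admissible solution, given by Proposition \ref{prop:riem}. At every point with $t\geq0$ and
\begin{equation}\label{region}
|x|+t\le\ell/C_0,\qquad |x-\hat c_at|\ge C_0(\mu t+\delta n)\quad(a=1,\dots,M),
\end{equation}
we have
\[
|\aver\rho-\hat\M_1|+|\aver{\rho^2}-\hat\M_2|\le C_0\,\mu^2+\E .
\]
For two such points $(x_1,t)$ and $(x_2,t)$,
\[
\Big|\int_{x_1}^{x_2}\big(\aver\rho-\hat\M_1\big)\rmd x\Big|\le C_0\,\mu^2\,(|x_1|+|x_2|+t)+\E .
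\]
\end{theorem}

\begin{proof}
In this proof the constants in $O(\cdot)$ depend only on $\Lambda$ and $\gamma$. Since $g(z,z')$ has a positive lower bound on $\Lambda\times\Lambda$, (A2) gives $\sum_ik_i=O(1)$. Hence $\sum_a\hat w_a^\pm=O(1)$ and $\sum_i1/r_i=O(1)$.

Fix $A\subset\{1,\dots,M\}$. Put $I_a=I_a^+\cup I_a^-$ and $J=\bigcup_{a\in A}I_a$. Let $\sigma(a)=+$ for $a\in A$ and $\sigma(a)=-$ otherwise, and let $S_a=I_a^{\sigma(a)}$. We abbreviate $\chi=\chi^J$ and $\hat\chi=\hat\chi^A$.

\emph{Step 1: Taylor expansion.} Write $\Rem$ for a quantity depending on $i$ which is $O(\mu)$ and whose mean over each nonempty cluster is $O(\mu^2)$. Let $i\in I_a$. By \eqref{cluster}, $f(z_i)=f(\hat z_a)+\Rem$ for each fixed smooth function $f$. Between clusters with different centres, the first and second derivatives of $g$ are $O(d^{-1})$ and $O(d^{-2})$. So for $b\ne a$ the mean of $g_{ij}$ over $j\in I_b^\pm$ is $\hat g_{ab}+\Rem$. Consequently
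\begin{equation}\label{self}
v_i^{\sigma(a)}+\sum_{j\in S_a}g_{ij}k_j=\eta_i-\sum_{j\in I^{\sigma(a)}\setminus I_a}g_{ij}k_j=\hat v_a^{\sigma(a)}+\Rem .
\end{equation}
By (A2), $\hat v_a^{\sigma(a)}$ is bounded below by a positive constant when $\mu_0$ is small. In particular $\sum_a\hat\chi_a=O(1)$.

\emph{Step 2: lifting from $M$ to $n$ components.} For $F\in\mathbb R^M$ define
\[
(\T F)_i=F_a\,v_i^{\sigma(a)}/\hat v_a^{\sigma(a)},\qquad i\in I_a .
\]
The factors multiplying $F_a$ lie between two positive constants. The vector $\chi\T F$ equals $\hat\chi_aF_a/|S_a|$ on $S_a$ and vanishes elsewhere. Using \eqref{self} for the interaction within a cluster, we obtain
\begin{equation}\label{lift}
\big((1+g\chi)\T F\big)_i=\big((1+\hat g\hat\chi)F\big)_a+\|F\|_\infty\,\Rem,\qquad i\in I_a .
\end{equation}
Lemma \ref{lem:max}(b) then gives $\|F\|_\infty=O(\|(1+\hat g\hat\chi)F\|_\infty)+O(\mu\|F\|_\infty)$. For small $\mu_0$, the inverse $\hat R_A$ therefore exists and is $O(1)$ in the maximum norm.

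For a smooth function $f$, write $f$ and $\hat f$ for its values at the $z_i$ and at the $\hat z_a$, and put $F=\hat R_A\hat f$. By \eqref{lift}, the residual $\Xi=f-(1+g\chi)\T F$ is of type $\Rem$, and
\begin{equation}\label{first}
R_Jf=\T F+R_J\Xi=\T F+O(\mu).
\end{equation}
Taking $f=\eta$ and using Lemma \ref{lem:max}(c), we see that $\hat v_a^A$ lies between two positive constants. Since $A$ is arbitrary, Proposition \ref{prop:riem} applies to the $M$-component problem. Taking also $f=\eta s_0$, we get
\begin{equation}\label{speeds}
s_i^J=\hat s_a^A+O(\mu),\qquad i\in I_a .
\end{equation}

\emph{Step 3: second-order accuracy.} Let $f'$ be another smooth function, with corresponding $F'$ and $\Xi'$. The matrix $X=\chi R_J$ is symmetric, so two applications of \eqref{first} give
\[
f'\cdot Xf=f'\cdot\chi\T F+\Xi\cdot\chi\T F'+\Xi\cdot X\Xi' .
\]
The vectors $\chi\T F$ and $\chi\T F'$ are constant on clusters and have $\ell^1$ norm $O(1)$. Hence the first term is $\hat f'\cdot\hat\chi F+O(\mu^2)$ and the second is $O(\mu^2)$. The third is at most $3\|\Xi\|_\infty\|\Xi'\|_\infty\sum_i1/r_i=O(\mu^2)$. Thus
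\begin{equation}\label{second}
f'\cdot\chi R_Jf=\hat f'\cdot\hat\chi\hat R_A\hat f+O(\mu^2).
\end{equation}

\emph{Step 4: conclusion.} Let $(x,t)$ satisfy \eqref{region}, and take $A=\{a:\hat c_at<x\}$. The function $\hat H_a$ vanishes at $x=\hat c_at$, and its slopes lie between two positive constants. So $x-\hat s_a^At$ has the sign of $x-\hat c_at$ and comparable size. By \eqref{speeds}, if $C_0$ is large, then for $i\in I_a$ the number $x-s_i^Jt$ has this sign and modulus at least $\delta n$. Lemma \ref{lem:max}(b) also gives $|w_i^J(x-s_i^Jt)|=O(k_i(|x|+t))\le\frac12$.

Thus \eqref{margin} holds, and the proof of Theorem \ref{thm1} yields part (i) and \eqref{Lx} for the state $(w^J,s^J)$. By \eqref{X}, the quantities $\M_1$, $\M_2$ and $\eta\cdot q=x\,\eta\cdot X\eta-t\,\eta\cdot X(\eta s_0)$ are linear combinations of the forms in \eqref{second}. Both estimates follow.
\end{proof}

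\begin{remark}
The exponent $2$ cannot be raised. Take one KdV cluster of equally spaced points in $[\hat\eta-\varepsilon,\hat\eta+\varepsilon]$, with $\hat w=\hat\eta/(2|\ln\varepsilon|)$. Then (A2) holds with $\gamma=\frac13$ for small $\varepsilon$ and large $n$. Inside the initial gas, Theorem \ref{thm1} gives $\aver{u^2}-\hat\M_2\to\frac{16}3\hat w\hat\eta\varepsilon^2$ as $n\to\infty$.
\end{remark}

\begin{remark}
Theorem \ref{thm2} is not restricted to weak interaction. Put one such cluster on each side, with $d=\varepsilon^{1/2}$. As $\varepsilon\to0$ we have $\mu\to0$, while the interaction strength $G(\hat z_1,\hat z_2)\hat w_2$ tends to $\frac14$.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have given a synthesis of dense KdV and fNLS gases for which the kinetic solution of the Riemann problem holds at finite $n$ beyond all orders in $1/n$. The result covers the observables tested in \cite{CCRE}: the plateau values of $\aver u$, $\aver{u^2}$ and $\aver{|\psi|^2}$, and the positions of the contact discontinuities. It also covers $\aver{|\psi|^4}$ and the higher conserved densities and fluxes. The two sources of error are separated. The finite number of solitons contributes an exponentially small term, and replacing bands by delta functions contributes $O(\varepsilon^2/d^2)$.

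The theorems concern the correlated phases \eqref{rule}, and we claim no such accuracy for independent phases. They do not cover exact condensates or spectra that reach the real axis. Inside the transition layers they control only the integral of $\aver\rho$. The constants have not been optimised and no simulations were performed, so the size of the error for $n$ of order $10^2$ remains to be measured.

\appendix

\section{Structure of the tau function}\label{appA}

We prove Lemma \ref{lem:tau}. For KdV take orthonormal vectors $\mathbf f_\nu$. Then (a) and (b) follow directly from \eqref{W} and \eqref{taukdv}. The derivative $\partial_x^{l+2}\ln\tau$ is a cumulant of $2\nu\cdot\eta=O(n)$ under the probability $W_\nu/\tau$, which gives (c).

For fNLS, the Cauchy matrix $\mathsf C_{jl}=\ii/(z_j-\bar z_l)$ is the Gram matrix of the linearly independent functions $e^{\ii z_js}$ in $L^2(0,\infty)$. Let $\varphi_j^+$ and $\varphi_j^-$ be their copies in the two summands of $L^2\oplus L^2$. The determinant in \eqref{taunls} is a Gram determinant, equal to
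\[
\Big\|\bigwedge_j\big(E_j\varphi_j^++E_j^{-1}\varphi_j^-\big)\Big\|^2>0 .
\]
Expand the exterior product. The term $\nu$ has coefficient $e^{2\nu\cdot y+\ii\nu\cdot\phi}$. By Cauchy's determinant formula, the vector that it multiplies has squared norm
\[
\prod_j\frac1{2\eta_j}\prod_{j<l,\ \nu_j=\nu_l}e^{-2g_{jl}}=e^{-2\nu\cdot g\nu}\prod_j\frac1{2\eta_j}\prod_{j<l}e^{-g_{jl}} .
\]
This proves (a).

In $\tau_j^+$ the $j$th factor is $E_j\varphi_j^+$, so the other $\varphi_i^+$ may be projected orthogonally to $\varphi_j^+$. Their Gram matrix becomes
\[
\mathsf C_{il}-\frac{\mathsf C_{ij}\mathsf C_{jl}}{\mathsf C_{jj}}=\Theta_i\,\mathsf C_{il}\,\bar\Theta_l,\qquad \Theta_i=\frac{z_i-z_j}{z_i-\bar z_j},\qquad |\Theta_i|=e^{-g_{ij}} .
\]
The result is the $(n-1)$-soliton determinant with $E_i\Theta_i^{1/2}$ in place of $E_i$, multiplied by $e^{2y_j}(2\eta_j)^{-1}\prod_{i\neq j}|\Theta_i|$. This is (b) for the upper sign. The lower sign is symmetric.

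For (c), build $\psi$ by $n$ Darboux steps \cite{FT}. Step $j$ adds to the potential a constant of modulus $4\eta_j$ times an off-diagonal entry of a matrix $P$. Here $P$ is the orthogonal projector onto a solution of the Zakharov--Shabat system $\Psi_x=U\Psi$ for the previous potential, at a bounded spectral parameter. It satisfies $P_x=(1-P)UP+PU^\dagger(1-P)$. Induction on $l$ gives $\|\partial_x^lP\|\le C_ln^l$ and $|\partial_x^l\psi|\le C_ln^{l+1}$ at all steps, which implies (c).

\section{A maximum principle for the discrete equation of state}\label{appB}

We prove Lemma \ref{lem:max}. The function $e^{-g(z,z')}$ is the pseudohyperbolic metric of $\mathbb C^+$. By the triangle inequality, the closed discs $\mathbb D_i=\{z:g(z,z_i)\ge\lambda\}$ are disjoint for $n\ge3$, and
\begin{equation}\label{disc}
|g(z,z_j)-g_{ij}|\le2/n,\qquad |\im z-\eta_i|\le C/n\qquad(z\in\mathbb D_i,\ j\ne i).
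\end{equation}

(a) The harmonic measure of $\partial\mathbb D_i$ seen from $z_i$ has Green potential $\min(g(\cdot,z_i),\lambda)$. By the mean value property, the matrix of mutual Green energies of these measures is $g+\lambda$. Green energy is nonnegative \cite[Ch.~II]{ST}, so $g\ge-\lambda$. The bounds on $B$ follow from $cn\le r_i\le Cn$ and $\sum_jg_{ij}\le Cn$.

(b) Let $\chi_j$ be the diagonal entries of $\chi=\chi^J$, so that $0\le\chi_j\le C/n$. For $b\in\mathbb R^n$ put
\[
U_b(z)=\sum_j\chi_jb_j\min\big(g(z,z_j),\lambda\big).
\]
By \eqref{disc},
\begin{equation}\label{ondisc}
|U_b-(g\chi b)_i|\le\epsilon_n\|b\|_\infty\quad\text{on }\mathbb D_i,\qquad \epsilon_n=Cn^{-1}\ln n .
\end{equation}
We use the following principle: \emph{if $a\ge0$ and $U_b-a\im z$ takes a positive value, then it attains its maximum on a disc $\mathbb D_i$ with $b_i>0$.} Indeed, this function is continuous, is subharmonic outside those discs, and has nonpositive upper limit on $\mathbb R\cup\{\infty\}$.

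Let $f=(1+g\chi)b$. On $\mathbb D_i$ the function $U_b$ is within $\epsilon_n\|b\|_\infty$ of $f_i-b_i$. The principle, applied to $b$ and $-b$, gives $|U_b|\le\|f\|_\infty+\epsilon_n\|b\|_\infty$ everywhere. Hence $\|b\|_\infty\le2\|f\|_\infty+2\epsilon_n\|b\|_\infty$, which proves (b).

(c) Let $v=R_J\eta$, which is bounded by (b). For $\kappa\ge0$ define
\[
F_\kappa=U_{v-e^{-\kappa}\eta}-\big(1-(1+\kappa)e^{-\kappa}\big)\im z .
\]
At a fixed $z$, the maximum over $\kappa$ is attained only at $\kappa=U_\eta(z)/\im z$, and it equals
\[
F=U_v-\im z+e^{-U_\eta/\im z}\im z .
\]
Suppose that $F$ takes a positive value. Since $F\le U_v$ and $U_v$ vanishes on $\mathbb R\cup\{\infty\}$, the maximum of $F$ is attained. Let $\kappa$ be the optimal parameter at a maximum point, so that $\max F_\kappa=\max F$.

By the principle, $F_\kappa$ attains this value at a point of a disc $\mathbb D_i$ with $v_i>e^{-\kappa}\eta_i$. At that point $F_\kappa=F$, hence $U_\eta/\im z=\kappa$. By \eqref{disc} and \eqref{ondisc},
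\[
\max F\le(\eta_i-v_i)-\eta_i+e^{-\kappa}\eta_i+C\epsilon_n\le C\epsilon_n .
\]
So $F\le C\epsilon_n$ in all cases. Evaluating at $z_i$, for any $i$, gives
\[
v_i\ge\eta_i\exp\big(-(g\chi\eta)_i/\eta_i\big)-C\epsilon_n .
\]
By (A2), $\chi_j\eta_j\le k_j/\gamma$ and $(gk)_i\le2(1-\gamma)\eta_i$. Therefore $v_i\ge e^{2-2/\gamma}\eta_i-C\epsilon_n$, which proves (c).

\section{Removal of a distant soliton}\label{appC}

We prove Lemma \ref{lem:loc}. Let $W$ be the largest of the weights $W_\nu$, and let $W^\sigma$ be the largest among those with $\nu_j=\sigma/2$. Changing $\nu_j$ from $-\sigma/2$ to $\sigma/2$ multiplies $W_\nu$ by
\begin{equation}\label{flip}
\exp\big[\beta\sigma(y-g\nu)_j\big].
\end{equation}

\subsection{Random angles prevent cancellation}

For $0<\kappa\le\frac12$ and every fixed $y$,
\begin{equation}\label{neg}
\mathbb E_\phi(W/\tau)^{\kappa/2}\le e^{3n\kappa^2},\qquad \mathbb E_\phi(W^\sigma/\tau_j^\sigma)^{\kappa/2}\le e^{3n\kappa^2}.
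\end{equation}
To prove this, first take one angle and a complex number $a$ with $|a|\le1$. Parseval's identity and the bound $|\binom{-\kappa/2}{l}|\le\kappa l^{-3/4}$ for $l\ge1$ give
\[
\mathbb E_\phi|1+ae^{\ii\phi}|^{-\kappa}\le\sum_{l\ge0}\binom{-\kappa/2}{l}^2\le1+3\kappa^2 .
\]
The same bound holds for $|a|>1$, by factoring out $|a|^{-\kappa}$. For vectors $P_+$ and $P_-$, projection on the direction of either one then gives
\[
\mathbb E_\phi\|e^{\ii\phi/2}P_++e^{-\ii\phi/2}P_-\|^{-\kappa}\le(1+3\kappa^2)\|P_\pm\|^{-\kappa}.
\]
Apply this to one angle after another in Lemma \ref{lem:tau}(a), each time keeping the sign of the maximising $\nu$. This proves \eqref{neg}.

We also have $\tau\le4^nW$ and $\tau_j^\sigma\le4^nW^\sigma$. Moreover $1\le W/W^\sigma\le e^{Cn}$ by \eqref{flip}, because
\[
\sigma(y-g\nu)_j=\sigma(h_j+r_j\theta_j)+\sigma\big(g(m+\theta-\nu)+y'\big)_j\ge-Cn .
\]
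Together with \eqref{neg} for $\kappa=\frac12$, these bounds give
\begin{equation}\label{crude}
\aver{(\ln\tau-\ln\tau_j^\sigma)^2}\le Cn^2 .
\end{equation}

\subsection{Typical positional phases}

Fix $r_0>0$ with $r_i\ge r_0n$ for all $i$. Put $p=c_0\delta/|\ln\delta|$, where $c_0$ is so small that, for all $\delta\le\frac12$,
\begin{equation}\label{p}
p\le e^{-1},\qquad \frac{r_0p}{64}+\frac p\alpha\ln\frac Kp\le\frac\delta2,\qquad p\ln\frac ep\le\frac\delta8 .
\end{equation}
We may assume $p^2n\ge C_1$ for a large constant $C_1$, since otherwise the lemma follows from \eqref{crude}. Then $pn\ge\sqrt{C_1n}$, so we may also assume $\lambda\le r_0pn/32$.

Put $\zeta_i=h_i+r_i\theta_i$, and define the reference configuration $\nu_i^*=\frac12\sgn\zeta_i$, with $\sgn0=1$. Then $\nu_j^*=\sigma/2$ and
\[
y-g\nu^*=\zeta+f,\qquad f=g(\theta+m-\nu^*)+y' .
\]
Let $\Omega$ be the event that
\begin{equation}\label{good}
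\|f\|_\infty\le\frac{r_0pn}{64},\qquad \#\Big\{i:|\zeta_i|\le\frac{r_0pn}8\Big\}\le\frac{pn}2 .
\end{equation}
For each unfrozen $i$ we have $\aver{\nu_i^*}=m_i$, by \eqref{param}. So the corresponding variables $\theta_i+m_i-\nu_i^*$ are independent, bounded and centred. The frozen variables and $y'$ contribute $O(\ln n)$ to $f$, and $\sum_lg_{il}^2\le Cn$ by (A1). Each unfrozen $i$ belongs to the set in \eqref{good} with probability at most $p/4$, independently. Hoeffding's inequality, applied to both conditions, gives
\begin{equation}\label{prob}
\mathbb P(\Omega^c)\le Cn\,e^{-cp^2n}.
\end{equation}

\subsection{Configurations with the wrong sign}

Work on $\Omega$. Consider a configuration with $\nu_j=-\sigma/2$, and let $D=\{i:\nu_i\ne\nu_i^*\}$.

Suppose first that $|D|>pn$. By \eqref{W} and Lemma \ref{lem:max}(a),
\begin{align*}
\frac1\beta\ln\frac{W_\nu}{W_{\nu^*}}&=(\nu-\nu^*)\cdot(\zeta+f)-\frac12(\nu-\nu^*)\cdot g(\nu-\nu^*)\\
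&\le-\sum_{i\in D}|\zeta_i|+|D|\Big(\|f\|_\infty+\frac\lambda2\Big).
\end{align*}
At least half of the indices in $D$ have $|\zeta_i|>r_0pn/8$. The right-hand side is therefore at most $-|D|r_0pn/32\le-r_0p^2n^2/32$. There are at most $2^n$ such configurations, and $W_{\nu^*}\le W^\sigma$. For large $C_1$, their total contribution to $\sum W_\nu^{1/2}$ is at most $e^{-n}(W^\sigma)^{1/2}$.

Suppose next that $|D|\le pn$. Jensen's inequality and (A1) give
\[
\sum_{i\in D}g_{ji}\le\frac{|D|}\alpha\ln\frac{Kn}{|D|}\le\frac{pn}\alpha\ln\frac Kp .
\]
By \eqref{p} and \eqref{good}, $\sigma(y-g\nu)_j\ge\delta n-\|f\|_\infty-\sum_{i\in D}g_{ji}\ge\delta n/2$. Since $\beta\ge2$, \eqref{flip} gives $W_\nu\le e^{-\delta n}W^\sigma$. The number of such configurations is at most $(e/p)^{pn}\le e^{\delta n/8}$.

Adding the two contributions and using the triangle inequality in Lemma \ref{lem:tau}(a), we find that on $\Omega$
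\[
\big|\tau^{1/2}-(\tau_j^\sigma)^{1/2}\big|\le\sum_{\nu_j=-\sigma/2}W_\nu^{1/2}\le2e^{-3\delta n/8}(W^\sigma)^{1/2}.
\]
By \eqref{neg} with $\kappa=\delta/48$ and Markov's inequality, $(\tau_j^\sigma)^{1/2}\ge e^{-\delta n/8}(W^\sigma)^{1/2}$ outside an event of probability $e^{-c\delta^2n}$. In view of \eqref{prob}, we conclude that $|\ln\tau-\ln\tau_j^\sigma|\le Ce^{-\delta n/4}$ outside an event of probability at most $Cne^{-cp^2n}$. On that event we use \eqref{crude} and the Cauchy--Schwarz inequality. Altogether
\[
\aver{|\ln\tau-\ln\tau_j^\sigma|}\le Cn^{3/2}e^{-cp^2n},
\]
which has the form \eqref{err}. \qed

\end{document}
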